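\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sh}{\mathbin{\triangleright}}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\prv}{prev}

\title{On the Hardness of Mixed Equilibria in Influence Games on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the computation of an exact \emph{mixed-strategy Nash equilibrium (MSNE)} of a \emph{linear influence game (LIG)}, or equivalently a $2$-action polymatrix game, on a tree. Irfan and Ortiz left this problem open. It is a special case of a question about $2$-action graphical games that goes back to Kearns, Littman, and Singh. \emph{Computationally}, we show that the problem is UEOPL-hard under quasi-polynomial-time reductions, even on trees of maximum degree three. Hence it has no polynomial-time algorithm, and no quasi-polynomial-time one, unless all of UEOPL can be solved in quasi-polynomial time. \emph{Mathematically}, we show that a tree of $2^{O(\log^2 p)}$ threshold players can respond \emph{linearly} to an outside strategy, up to an error of $2^{-p}$, in every equilibrium.

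\medskip\noindent
{\small\textit{Keywords:} Computational Game Theory, Influence Games, Polymatrix Games, Nash Equilibrium, Computational Complexity}
\end{abstract}

\section{Introduction}

Threshold rules are among the simplest models of influence in a network. Each individual adds up the positive and negative influences of its neighbors and adopts a behavior if the total is large enough. The LIGs of Irfan and Ortiz~\cite{IO} turn this rule into a game whose equilibria are the predicted outcomes. With negative influences, a pure-strategy equilibrium may fail to exist. An MSNE always exists, so it is natural to ask on which networks one can find it.

\subsection{Overview of the Problem}

Trees are the first candidate. On a tree, one can efficiently find a pure-strategy equilibrium of an LIG or decide that there is none~\cite{IO}. There is also a fully polynomial-time approximation scheme (FPTAS) for MSNE~\cite{OI}. The exact problem is listed as open in the conclusion of~\cite{IO}, and again, in the language of polymatrix games, by Deligkas, Fearnley, and Savani~\cite{DFS}. We show that it is intractable.

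Two features of the model stand in the way of the usual reductions. First, an edge of the tree carries just one number in each direction, so there is no room for the wires of a circuit. Second, the response of a subtree to its parent is built from horizontal and vertical pieces. The familiar gadget that copies one mixed strategy to another needs a cycle.

\subsection{Overview of Our Approach}

We describe a subtree by the planar set of its possible input--output pairs. Such sets can be added and sheared. We first use these two operations to build square waves with exponentially many periods, and from them a staircase that is exponentially close to a diagonal line. This restores the ability to copy.

We then place the vertices of an exponentially long path at integer positions on the strategy interval of a single player. The subtrees of that player keep its total influence away from its threshold, unless their strategies reveal an end of the path or a second path.

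\subsection{Our Contributions}

The contributions of this paper are
\begin{enumerate}
\item a small tree of threshold players with an almost exactly linear response;
\item a reduction, running in time $2^{O(\log^2 n)}$, from the UEOPL-complete problem \textsc{UniqueEOPL} to computing an MSNE of an LIG on a tree of maximum degree three; and
\item as a consequence, the same hardness for $2$-action polymatrix games and $2$-action graphical games on such trees.
\end{enumerate}

\section{Background}

\subsection{Connection to Literature on Tree-Structured Games}

Kearns, Littman, and Singh~\cite{KLS} gave an approximation algorithm and an exponential-time exact algorithm for $2$-action graphical games on trees. A polynomial-time exact algorithm was proposed in~\cite{LKS}. Elkind, Goldberg, and Goldberg~\cite{EGG} showed that it is incorrect and that its natural repair takes exponential time. They also solved paths and cycles, and proved PPAD-hardness for graphs of bounded pathwidth. Approximation schemes for tree polymatrix games followed~\cite{BLP,OI}. More recently, Lucca, Irfan, and Ortiz~\cite{LIO} studied exact equilibria on paths, stars, and caterpillars.

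The closest earlier result is that of Deligkas, Fearnley, and Savani~\cite{DFS}, who proved PPAD-hardness for tree polymatrix games with \emph{twenty} actions. There, a single player holds an entire layer of a constant-width circuit. Two actions leave no room for this. To our knowledge, no complexity-theoretic hardness result has been published for $2$-action games on trees, even with arbitrary graphical payoffs.

\subsection{Connection to Total Search Problems}

The class UEOPL of Fearnley, Gordon, Mehta, and Savani~\cite{FGMS} is a subclass of PPAD. It contains the P-matrix linear complementarity problem and simple stochastic games, and it is hard under cryptographic assumptions~\cite{BPR,HY,FGMS}. Our lower bound assumes only that UEOPL cannot be solved in quasi-polynomial time. This follows, for example, from the weak exponential-time hypothesis for UEOPL of Batziou, Fearnley, Hollender, and Savani~\cite{BFHS}, which they also derive from cryptographic assumptions.

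Hollender, Maystre, and Risse~\cite{HMR} proved that finding a crossing of two curves given by circuits is UEOPL-hard. Our reduction shares its layout with theirs: vertices are ordered along a line, and valid vertices trigger long excursions. Their curves are arbitrary, whereas ours must arise from additive influences on a tree, and most of our work goes into this restriction. We also use the compute-and-erase technique of Bennett~\cite{Ben} and the standard rounding of piecewise-linear approximate solutions by linear programming (see~\cite{EY}).

\section{Influence Games on Trees}

\subsection{The Model}

In an LIG, player $i$ chooses $x_i\in\{-1,1\}$ and receives the payoff $x_if_i(\mathbf x)$, where $f_i(\mathbf x)=\sum_{j\ne i}w_{ji}x_j-b_i$ is its \emph{influence function}. All parameters are rational. Players $i$ and $j$ are adjacent if $w_{ij}\ne0$ or $w_{ji}\ne0$. We represent a mixed strategy by its mean $m_i\in[-1,1]$.

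\begin{definition}[Mixed-Strategy Nash Equilibrium]
A vector $\mathbf m$ is an MSNE if, for every $i$, $f_i(\mathbf m)>0$ implies $m_i=1$ and $f_i(\mathbf m)<0$ implies $m_i=-1$.
\end{definition}

A rational MSNE always exists, and finding one is in PPAD~\cite{EY}.

\subsection{Relations and Expressions}

A \emph{relation} is a closed set $R\subseteq\R^2$ whose second coordinate is bounded. We write $R(x)=\{y:(x,y)\in R\}$. We identify a function with its graph, in which every jump is \emph{filled} by a vertical segment. Let $\sigma$ be the unit step, so that $\sigma(x)=\{0\}$ for $x<0$, $\sigma(0)=[0,1]$, and $\sigma(x)=\{1\}$ for $x>0$. The \emph{ramp} is $\clip(x,0,1)$, where $\clip(x,a,b)=\min(b,\max(a,x))$. A \emph{copy} of $R$ is its image under a map $(x,y)\mapsto(ax+b,cy+d)$ with $a\ne0$.

\begin{definition}[Expression]
The \emph{sum} and the \emph{shear} of two relations are
\begin{align*}
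R+S&=\{(x,y+y'):(x,y)\in R,\ (x,y')\in S\},\\
R\sh S&=\{(x+x',y):(x,y)\in R,\ (y,x')\in S\}.
\end{align*}
An \emph{expression} is a formula in these two operations whose leaves are relations. It is a \emph{step expression} if every leaf is a copy of $\sigma$. A \emph{witness} assigns a point to each node of the formula, so that the point of each leaf lies in its relation and the points combine as displayed.
\end{definition}

We identify an expression with the relation it defines. A copy of an expression is obtained by changing its leaves to suitable copies. Note that $R-R$ need not be zero. For instance, $\sigma-\sigma$ has a vertical \emph{spike} $\{0\}\times[-1,1]$.

The \emph{transpose of $S$ over $[a,b]$} is $(a+(b-a)\sigma)\sh S$. It consists of the points $(x,y)$ with $a\le y\le b$ and $x\in S(y)$, extended by a leftward ray at height $a$ and a rightward ray at height $b$.

\begin{proposition}\label{prop:game}
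Given a step expression and an interval $[a,b]$, one can build in polynomial time an LIG on a tree of maximum degree three such that every MSNE yields a witness whose root point $(x,y)$ satisfies
\begin{equation}\label{eq:root}
a\le x\le b,\qquad y>\tfrac12\Rightarrow x=b,\qquad y<\tfrac12\Rightarrow x=a.
\end{equation}
\end{proposition}

\begin{proof}
By induction, we build a \emph{module} for each subexpression and each bound $K$. This is a rooted tree of players, each with at most two children. An input $x$ with $|x|\le K$ enters affinely into the influence function of the root. The output $y$ is an affine function of the root's strategy. Whenever all players of the module best-respond, we obtain a witness with root point $(x,y)$.

A leaf needs a single player. Now let $H$ exceed the absolute value of every output of every subexpression. For $R\sh S$, create two players whose strategies are scaled to values $\upsilon\in[-H,H]$ and $\xi\in[-K',K']$, where $K'=K+H+1$. Feed $\xi$ to a module for $R$ with output $y_R$, and feed $\upsilon$ to a module for $S$ with output $y_S$. The influence functions are
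\[
f_\upsilon=x-\xi-y_S,\qquad f_\xi=\upsilon-y_R,
\]
and $\upsilon$ is the root and the output. If $f_\xi>0$, then $\xi=K'$. This gives $f_\upsilon<0$, so $\upsilon=-H$ and $f_\xi<0$, a contradiction. The case $f_\xi<0$ is symmetric. Thus $\upsilon=y_R\in(-H,H)$, which forces $f_\upsilon=0$, as required.

For $R+S$, feed $\xi$ to both modules and take $f_\upsilon=x-\xi$ and $f_\xi=\upsilon-y_R-y_S$. The same argument applies. Finally, feed the top module from one more player, with value $x\in[a,b]$ and influence function $y-\frac12$.
\end{proof}

\subsection{Approximation}

We say that $R$ is \emph{within $\eta$ of} $R'$ if every point of $R$ has $\ell_\infty$-distance at most $\eta$ from $R'$. This one-sided notion suffices because an MSNE always exists. A relation is \emph{rectilinear} if it is a finite union of boxes. Here a \emph{box} is a product of two closed intervals, possibly degenerate or unbounded.

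\begin{lemma}\label{lem:stable}
Let $E$ be an expression with $m$ rectilinear leaves whose finite box coordinates lie in $\gamma\mathbb Z$. Replace each leaf by a relation within $\eta<\gamma/m$ of it. The result is within $m\eta$ of $E$.
\end{lemma}

\begin{proof}
The sum of boxes $I\times K$ and $I'\times K'$ is $(I\cap I')\times(K+K')$, and similarly for the shear. So all subexpressions are rectilinear on the same grid. Suppose that $(x,y)$ and $(x,y')$ are within $\eta_1$ and $\eta_2$ of these two boxes, with $\eta_1+\eta_2<\gamma$. Then $I$ and $I'$ intersect, and $(x,y+y')$ is within $\eta_1+\eta_2$ of the sum. For the shear, exchange the roles of the coordinates. The claim follows by induction.
\end{proof}

In what follows, $k$ bounds the description length of the relations at hand, and $p\ge k$ is a precision parameter. A collection of rationals is \emph{$p$-short} if its members have absolute value $2^{O(p)}$ and a common denominator $2^{O(p)}$. All our rectilinear relations have $p$-short box coordinates, although they may have exponentially many boxes.

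\begin{definition}[Realizable and Derived Relations]
A relation $R$ is \emph{realizable} if, for every $p\ge k$, one can build a step expression within $2^{-p}$ of $R$ in time $2^{O(\log^2p)}$. It is \emph{derived from} given rectilinear relations if, for every $p\ge k$, one can build in time $p^{O(1)}$ an expression within $2^{-p}$ of $R$ whose leaves are copies, with $p$-short coefficients, of $\sigma$ and of the given relations.
\end{definition}

Both notions refer to uniform families of relations. By Lemma~\ref{lem:stable}, the leaves of a derivation need only be approximated to precision $O(p)$. Hence a bounded chain of derivations is a derivation, and a relation derived from realizable relations is realizable.

\section{Hardness Results}

We reduce from the problem that defines UEOPL.

\begin{definition}[\textsc{UniqueEOPL}~\cite{FGMS}]
We are given circuits $S$ and $P$ that map bit strings to bit strings of the same length, and a circuit $V$ with nonnegative integer values. They satisfy $P(0)=0\ne S(0)$ and $V(0)=0$. The task is to find one of the following.
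\begin{itemize}
\item[] \textup{(U1)} A string $\alpha$ with $P(S(\alpha))\ne\alpha$.
\item[] \textup{(UV1)} A string $\alpha\ne S(\alpha)$ with $P(S(\alpha))=\alpha$ and $V(S(\alpha))\le V(\alpha)$.
\item[] \textup{(UV2)} A string $\alpha\ne0$ with $S(P(\alpha))\ne\alpha$.
\item[] \textup{(UV3)} Distinct strings $\alpha\ne S(\alpha)$ and $\alpha'\ne S(\alpha')$ with $V(\alpha)=V(\alpha')$ or $V(\alpha)<V(\alpha')<V(S(\alpha))$.
\end{itemize}
\end{definition}

We state the results together and outline the argument before proving each step.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item The ramp is realizable.
\item Given a \textsc{UniqueEOPL} instance of size $n$, one can build in time $2^{O(\log^2n)}$ an LIG on a tree of maximum degree three. From any rational MSNE of this LIG, one can recover a solution of the instance in time polynomial in the sizes of the LIG and the MSNE.
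\item Consequently, no quasi-polynomial-time algorithm finds an MSNE of every such LIG, unless every problem in UEOPL has a quasi-polynomial-time algorithm.
\end{enumerate}
\end{theorem}

\noindent\textit{Proof Sketch.}
For Part 1, we lead a curve back and forth across the support of a single gadget $B$. This stamps many copies of $B$ onto the curve. A second use of $B$ cancels the copies on the backward passes, apart from spikes. We remove the spikes by repeatedly pushing their tips sideways and down. The forward passes can then be laid end to end. This squares the number of periods of a square wave at a polynomial factor in size, so $O(\log p)$ rounds suffice.

For Part 2, we encode the instance as edges between integer positions and build a sum of relations that avoids the value $\frac12$. Away from the endpoints of edges, each summand is either almost $0$ or at least $1$. Transitions between the two regimes happen in a small zone around each endpoint. Two \emph{guards} keep the sum high on the boundary of the zone, and \emph{lifts} keep it high inside. This protection fails only at an endpoint that lacks an incoming or an outgoing edge, or where two edges overlap.\qed

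\medskip
The complete proofs occupy the rest of this section.

\subsection{Square Waves}

Let $z_j$ be the integer whose base-$4$ digits are the binary digits of $j$. For $L\ge0$ and $M$ a power of two, define the \emph{wave} and the \emph{staircase}
\[
W_L(x)=\sum_{0\le i<L}(-1)^i\sigma(x-i),\qquad J_M(x)=\sum_{0\le j<M}\sigma(x-z_j).
\]

\begin{lemma}\label{lem:stair}
The staircase $J_M$ is derived from waves $W_L$ with $L<M$.
\end{lemma}

\begin{proof}
For $0\le i<\log_2M$, the relation $b_i(t)=W_{M/2^i-1}(t/2^i-1)$ is bit $i$ of $\lfloor t\rfloor$ on $(0,M)$. For small $\eta>0$, put
\[
Z(t)=\sum_i \frac{4^i}{2}\bigl(b_i(t-i\eta)+b_i(t+i\eta)\bigr).
\]
On $(j,j+1)$, we have $Z=z_j$ except within $\eta\log_2M$ of the ends. Now let $0<j<M$ be an odd multiple of $2^\nu$. Near $j$, bit $\nu$ rises in two halves, at $j-\nu\eta$ and $j+\nu\eta$. The lower bits fall strictly between these times, by a total of at most $4^\nu/3$, and the higher bits are constant. Hence $Z\subseteq[z_{j-1},z_j]$ near $j$. The transpose of $Z$ over $[0,M]$ is therefore within $\eta\log_2M$ of $J_M$.
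\end{proof}

The next lemma removes exponentially many spikes at once.

\begin{lemma}[Trimming]\label{lem:trim}
Let $X=\{x_0,\dots,x_{L-1}\}$ be an arithmetic progression with difference greater than $2\rho>0$. Let $Y=\bigcup_{j<M}(10z_j+Y_0)$, where $Y_0$ consists of one or two compact intervals. Assume that the resulting intervals, called \emph{bands}, are more than $5h$ apart. Let $R$ be rectilinear, and suppose that each $(x,y)\in R$ with $\dist(x,X)\le\rho$ satisfies
\[
y\in Y\ \text{ if }x\notin X,\qquad \dist(y,Y)\le h\ \text{ if }x\in X.
\]
Then $R'=\{(x,y)\in R:x\notin X\}\cup(X\times Y)$ is derived from $R$, $W_L$, and $J_M$.
\end{lemma}

\begin{proof}
Call $\dist(y,Y)$ the \emph{excess} of a point. We maintain a relation $Q$, initially $R$, and a width $w\le\rho/11$. Each point of $Q$ will be \emph{old} or \emph{new}. An old point is a horizontal translate, by at most $w$, of a point of $R$ with $x\notin X$. A new point has $\dist(x,X)\le w$ and excess at most $4h/3$. Note that an old point with $\dist(x,X)\le10w$ has excess $0$.

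A \emph{pass} has parameters $0<a<\tau<h$ and a sign $\varsigma$. It replaces $Q$ by $((Q+\Pi)\sh g)-\Pi$ and then $w$ by $6w$. The functions $\Pi$ and $g$ are as follows.
\begin{itemize}
\item $\Pi$ equals $\varsigma(-1)^ia$ on $x_i+(2w,6w)$, the negative of this on $x_i-(2w,6w)$, and $0$ elsewhere. It is a sum of four copies of $W_L$.
\item $g$ equals $4w$ at heights between $\tau$ and $2h$ above a band, $-4w$ at heights between $\tau$ and $2h$ below a band, and $0$ elsewhere. It is a sum of at most eight copies of $J_M$.
\end{itemize}
We follow a point of $Q$ with excess $e$ through the pass.

\textbf{Case I: $\dist(x,X)>6w$.} The point is old and $\Pi$ vanishes there. The shear moves it by at most $4w$, and only if $e>0$, in which case $\dist(x,X)>10w$. So $\Pi$ vanishes again and the point remains old.

\textbf{Case II: $w<\dist(x,X)\le6w$.} Here $e=0$. Adding $\Pi$ gives excess at most $a<\tau$, so the shear does nothing. The two selected values of $\Pi$ differ by at most $a$. The point becomes new, with excess at most $a$.

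\textbf{Case III: $|x-x_i|\le w$.} Adding $\Pi$ does nothing. If $e<\tau$, the point does not move. If $e>\tau$, the shear places it strictly inside one of the two pulses of $\Pi$. Subtracting $\Pi$ then moves it by $a$, toward its band if $\varsigma(-1)^i=1$ and away from it otherwise. If $e=\tau$, it moves by at most $a$ in that same direction. In each case the point is new afterwards.

Suppose that all new points have excess at most $h'\le h$. A pass with $(\tau,a,\varsigma)=(h'/2,h'/3,1)$ leaves excess at most $2h'/3$ near $x_i$ for even $i$, and at most $4h'/3$ for odd $i$. A second pass with $(3h'/4,2h'/3,-1)$ leaves excess at most $3h'/4$ for all $i$. After $t=O(p)$ such pairs of passes, the excess of new points is at most $2^{-p}$. Starting from $w=36^{-t}\min(2^{-p},\rho/11)$, we end within $2^{-p}$ of $R'$.
\end{proof}

\begin{lemma}[Repetition]\label{lem:rep}
Let $M$ be a power of two.
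\begin{enumerate}
\item Let $B$ be rectilinear, with $B(x)=\{0\}$ for $x\le0$ and $B(x)=\{b\}$ for $x\ge1$. If every set $B(x)$ has diameter less than $\theta$, then
\[
[-8\theta,8\theta]+\sum_{0\le i<16M}(-1)^iB(x-i)
\]
is derived from $B$, $W_M$, and $J_M$.
\item For odd $L$, the wave $W_{16ML}$ is derived from $W_L$, $W_M$, and $J_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with Part 1. By scaling, assume that $|B|\le1/100$ and $\theta\le1/100$. Write $J^c(y)=J_M((y-c)/10)$, which jumps by $1$ at each height $10z_j+c$. We call this height \emph{level $c$ of period $j$}. All transposes are over $[-1,10z_{M-1}+3]$.

\emph{Stamping.} Let $R_0$ be the transpose of $-1+4(J^1-J^3)$. In each period, it climbs at $x=-1$, moves right at level $1$, climbs at $x=3$, and returns at level $3$. Define
\[
R_1=\bigl((R_0+B)\sh(J^{2+b}-J^0)\bigr)-B.
\]
The shear moves points between levels $0$ and $2+b$ one unit to the left. Thus each period of $R_1$ consists of the four pieces below, with heights measured from $10z_j$.
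\begin{center}
\begin{tabular}{cccc}
Level & Range of $x$ in $R_1$ & Height & Range of $x-16j$ in $R_2$\\ \hline
$0$ & $[-2,-1]$ & $0$ & $[-1,0]$\\
$1$ & $[-2,2]$ & $1+B(x+1)-B(x)$ & $[0,4]$\\
$2$ & $[2,3]$ & $2$ & $[4,5]$\\
$3$ & $[-1,3]$ & $3+B(x)-B(x)$ & $[5,15]$
\end{tabular}
\end{center}
The pieces are joined in order by vertical segments at $x=-2$, $2$, and $3$. Consecutive periods are joined at $x=-1$. There is also an initial leftward ray at height $-1$, joined to the first period at $x=-1$, and the last piece extends rightward forever.

\emph{Unfolding.} Define
\[
R_2=R_1\sh\bigl(J^{-\theta}+J^{\theta}+4J^{3-\theta}+10J^{3+\theta}\bigr).
\]
We compute $x-16j$ in period $j$.
\begin{itemize}
\item At level $-\theta$, it lies in $-1+[0,1]$. Strictly between levels $-\theta$ and $\theta$, it lies in $[-2,-1]+1$. At level $\theta$, it lies in $-2+[1,2]$. Each of these sets is $[-1,0]$.
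\item Strictly between levels $\theta$ and $3-\theta$, points are translated by $2$.
\item At level $3-\theta$, it lies in $3+[2,6]$. Strictly between levels $3-\theta$ and $3+\theta$, it lies in $[-1,3]+6$. At level $3+\theta$, it lies in $-1+[6,16]$. Each of these sets is contained in $[5,15]$.
\end{itemize}
The last item uses $B(x)-B(x)\subset(-\theta,\theta)$. Hence, apart from vertical segments at $x\in16j+\{-1,0,4,5\}$, the relation $R_2$ follows the last column of the table, with height error at most $\theta$.

\emph{Flattening.} Let $Q$ be the transpose of $-1+J^0+4J^1+J^2+10J^3$. It takes the value $10z_j+c$ on the interior of the range of level $c$ in that column. Put
\[
K(x)=[-\theta,\theta]+\sum_{0\le j<M}\bigl(B(x-16j-1)-B(x-16j-2)\bigr).
\]
Then $R_2-Q$ is contained in the union of $K$ and the spikes $\{16j+c\}\times[-10M^2,10M^2]$, for $0\le j<M$ and $c\in\{-1,0,4,5\}$. Within distance $\frac12$ of each spike, $K(x)=[-\theta,\theta]$. Four applications of Lemma~\ref{lem:trim}, with the single band $[-\theta,\theta]$, therefore derive $K$. The sum of $K(x+1-2i)$ over $0\le i<8$ is the relation in Part 1.

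For Part 2, take $b=1/100$ and $B(x)=b\,W_L(Lx-\frac12)$. Since $L$ is odd, the alternating sum in Part 1 equals $b\,W_{16ML}(Lx-\frac12)$. Before unfolding, apply Lemma~\ref{lem:trim} to $R_1$ with
\[
X=\{(i+\tfrac12)/L:0\le i<L\},\qquad Y_0=[1,1+b]\cup\{3\},\qquad h=b,\qquad\rho=1/(4L).
\]
Only the pieces at levels $1$ and $3$ meet the strip $0<x<1$, so the hypothesis holds. The level-$1$ pieces are unchanged, because they already contain the entire band above each point of $X$. The level-$3$ pieces become flat. The rest of the proof now works for every small $\theta>0$, and we take $\theta=2^{-p-O(1)}$.
\end{proof}

\begin{proposition}\label{prop:wave}
Waves and staircases are realizable.
\end{proposition}

\begin{proof}
Consider $W_n$ with $n\le2^k$. For bounded $n$, use the definition. Otherwise, choose a power of two $M\in(\sqrt n/2,\sqrt n]$ and the largest odd $L\le n/(16M)$. Then
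\[
W_n(x)=W_{16ML}(x)+W_{n-16ML}(x-16ML),\qquad n-16ML<32M.
\]
By Lemmas~\ref{lem:stair} and~\ref{lem:rep}, $W_n$ is derived from waves with index at most $32\sqrt n$. The time needed to reach precision $p$ thus satisfies
\[
T(k,p)\le p^{O(1)}\,T(k/2+5,\,Cp)
\]
for an absolute constant $C$. The recursion has depth $O(\log k)$, so the precision remains $p^{O(1)}$ throughout. Hence $T(k,p)=2^{O(\log^2p)}$. Staircases follow from Lemma~\ref{lem:stair}.
\end{proof}

\subsection{Ramps and Patterns}

We now prove Part 1 of Theorem~\ref{thm:main}, together with two extensions.

\begin{proposition}\label{prop:ramp}
The following are realizable:
\begin{enumerate}
\item the ramp;
\item every explicitly given continuous piecewise-linear function that is constant near $-\infty$ and near $+\infty$; and
\item $\sum_{0\le j<M}\beta(x-j)$, where $M$ is a power of two and $\beta$ is such a function with support inside $(0,1)$.
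\end{enumerate}
\end{proposition}

\begin{proof}
For every function $\beta$, telescoping gives
\[
\sum_{0\le j<M}\beta(x-j)=M\beta(x)-\sum_{0\le i<\log_2M}2^i\sum_{0\le j<M/2^i}(-1)^j\beta(x-2^ij).
\]
Suppose that $B$ is realizable, has the form in Part 1 of Lemma~\ref{lem:rep}, and satisfies $B(x)\subseteq\beta(x)+[-\delta,\delta]$. Apply that lemma with $\theta=3\delta$ to $B(2^ix)$ for each $i$, and write out alternating sums with fewer than $16$ terms directly. By Proposition~\ref{prop:wave} and Lemma~\ref{lem:stable}, we obtain a realizable relation whose values differ from $\sum_{j<M}\beta(x-j)$ by $O(M^2\delta)$.

For the ramp, let $B$ be a copy of $J_{M^3}$ that rises from $0$ to $1$ inside $(0,1)$. Let $\beta(x)=\min B(x)$ and $\delta=M^{-3}$. The sum $\sum_{j<M}\beta(x-j)$ differs from $\clip(x,0,M)$ by at most $1$. Scaling both axes by $1/M$ gives error $O(1/M)$, and we take $M=2^{p+O(1)}$.

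A function as in Part 2 is a sum of copies of the ramp. These are Lipschitz, so their errors can be measured vertically and then added. For Part 3, let $B$ consist of boxes of height at most $\delta$ that cover the graph of $\beta$ over its support, together with the rest of the $x$-axis. It contains $\beta$ and is therefore realizable. Apply the first paragraph with $\delta=2^{-p-O(1)}/M^2$.
\end{proof}

The next lemma places a shape only at selected positions. Let $N$ be a power of two, and let $\ell(u)$ be an integer affine form in the bits of $u\in\{0,\dots,N-1\}$. Let $\varphi$ be a piecewise-constant function with support in $[-0.4,0.4]$ and \emph{integral zero}. A \emph{pattern} is a function of the form
\[
\Phi_{\ell,\varphi}(x)=\sum_{u:\,\ell(u)=0}\varphi(x-u).
\]

\begin{lemma}\label{lem:pattern}
Patterns are realizable.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:ramp} realizes the following continuous functions.
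\begin{itemize}
\item A function $f$ with $f(x)=\ell(u)$ whenever $|x-u|\le0.42$ and $u\in\{0,\dots,N-1\}$. It is an affine combination of repeated trapezoids, one for each bit.
\item The function $\beta(x)=\mu\sum_{0\le u<N}\int_{-\infty}^{x-u}\varphi$, where $\mu>0$ is small enough that $|\beta|\le\frac18$.
\item A trapezoid $\chi$ with values in $[0,1]$, equal to $1$ on $[-\frac14,\frac14]$ and to $0$ outside $[-\frac12,\frac12]$.
\end{itemize}
For $0<s\le0.01$, consider
\[
E=\Bigl(\bigl(((f+\beta)\sh s\chi)-\beta\bigr)\sh(-s\chi)\Bigr)-f.
\]
Follow the point that starts at abscissa $x$. If $x$ is not within $0.42$ of any $u$, then $\beta$ vanishes on $[x,x+s]$. The two shears cancel and the point ends at $(x,0)$. If $|x-u|\le0.42$ and $\ell(u)\ne0$, then $\chi$ vanishes both times and the point again ends at $(x,0)$. If $\ell(u)=0$, then $\chi=1$ both times and the point ends at $(x,\beta(x)-\beta(x+s))$.

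Thus $-E/(\mu s)$ is the average of $\Phi_{\ell,\varphi}$ over $[x,x+s]$, which is within $s$ of the filled graph of $\Phi_{\ell,\varphi}$. Take $s=2^{-p-O(1)}$. The expression applies a bounded number of $2^{O(p)}$-Lipschitz maps to the plane. It therefore suffices to realize $f$, $\beta$, and $\chi$ to precision $O(p)$.
\end{proof}

\subsection{Placing the Instance on a Line}

\begin{definition}[Line Instance]
A \emph{line instance} consists of a power of two $N$, a start position $w_0$, and \emph{classes} $c=1,\dots,q$. Class $c$ has an integer $d_c\ge1$ and an integer affine form $\ell_c$ in the bits of a position. Its \emph{edges} are the pairs $(u,u+d_c)$ with $0\le u<N$ and $\ell_c(u)=0$. We call $u$ the \emph{tail} and $u+d_c$ the \emph{head}.

It is guaranteed that all heads are less than $N$, that $w_0$ is a tail but not a head, and that edges entering and leaving the same position have different classes. A \emph{solution} is one of the following:
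\begin{itemize}
\item a \emph{loose end}, which is a position $w\ne w_0$ that is a head or a tail but not both; or
\item an \emph{overlap}, which is a pair of distinct edges whose open intervals intersect.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:line}
\textsc{UniqueEOPL} reduces in polynomial time to solving a line instance.
\end{lemma}

\begin{proof}
Call $\alpha$ \emph{good} if $P(S(\alpha))=\alpha$ and $V(S(\alpha))>V(\alpha)$. A \emph{state} is a pair $a=(\alpha,i)$ with $\alpha$ good and $V(\alpha)\le i<V(S(\alpha))$. We call $i$ its \emph{counter}. Let $\nxt(a)=(\alpha,i+1)$ if $i+1<V(S(\alpha))$, and $\nxt(a)=(S(\alpha),i+1)$ otherwise. Let $\prv(a)=(\alpha,i-1)$ if $i>V(\alpha)$, and $\prv(a)=(P(\alpha),i-1)$ otherwise. A \emph{link} $a\to a'$ joins two states with $a'=\nxt(a)$. In that case $a=\prv(a')$.

Each of the following yields a solution of \textsc{UniqueEOPL}.
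\begin{itemize}
\item If a state $(\alpha,i)$ has no outgoing link, then $S(\alpha)$ is not good and satisfies (U1) or (UV1). The same holds for the string $0$ if $(0,0)$ is not a state.
\item If a state $(\alpha,i)\ne(0,0)$ has no incoming link, then $i=V(\alpha)$. Either $\alpha$ satisfies (UV2) or $P(\alpha)$ satisfies (UV1).
\item Two distinct states with the same counter give (UV3).
\end{itemize}
In particular, we may assume that $(0,0)$ is a state with an outgoing link.

Fix a circuit that, given $a$, computes $\nxt(a)$, $\prv(a)$, and two flags saying whether $a$ has an outgoing and an incoming link. Build it from the constant $1$ and half adders. The correctness of a gate is then a linear equation $b_1+b_2=2b_3+b_4$ in its input and output bits. The \emph{record} of $a$ lists the input bits and then the gate outputs in topological order, with one \emph{block} for each input bit or gate. Pad it with zero blocks so that the number $m$ of blocks is a power of two.

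A position is an integer whose binary digits are a time followed by two registers. We simulate a link $a\to a'$, where $a$ has counter $i$, by $4m$ edges. The first tail has time $4mi$, the record of $a$ in the first register, and zeros in the second. Each edge increments the time and writes or erases one block, in four stages:
\begin{enumerate}
\item write the record of $a'$ into the second register;
\item erase the first register, from its last block to its first;
\item copy the second register into the first; and
\item erase the second register, from its last block to its first.
\end{enumerate}
The class of an edge consists of the time of its tail modulo $4m$ and the value of the affected block. It determines the difference between head and tail, which is positive because the time is most significant. Consecutive edges have different classes. Let $w_0$ be the first tail for $a=(0,0)$.

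The tails of a class are described by linear equations in their bits. Indeed, one register holds a complete record whose relevant flag is $1$. This record supplies the counter $i$ and the input bits of the other register. The other register holds a prefix of a record followed by zeros, and the affected block has the prescribed value. Adding these equations with sufficiently fast-growing weights gives a single equation $\ell_c=0$.

Positions inside the simulation of a link are both heads and tails. So a loose end gives a state with a missing link, as listed above. An overlap gives edges $(u,v)$ and $(u',v')$ with $u<u'<v$, because a tail determines its edge. Then $u'$ has the same time as $u$ or as $v$. An endpoint with time $t$ is determined by $t$ and a state with counter $\lfloor t/(4m)\rfloor$. We thus obtain two distinct states with the same counter.
\end{proof}

\subsection{Guards and Lifts}

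Fix a line instance and set
\[
r=\frac1{10},\qquad \kappa=\frac1{10q},\qquad \omega=\frac1{10^4N},\qquad D=\frac N\omega,\qquad \lambda=1+\frac1{2N},\qquad A(w)=(4qD+2)(w+1).
\]
The \emph{zone} of an endpoint $w$ of an edge is $Z_w=(w-r,w+r)$. The expressions in this subsection have polynomial size, and their leaves are copies of $\sigma$, the ramp, and patterns.

\begin{lemma}[Guards]\label{lem:guard}
For each class $c$, there is an expression $F_c$ with the following property. Given a witness with root point $(x,y)$ and $|x|\le N$, one can in polynomial time either find an overlap or label the witness as \emph{idle} or as \emph{attached} to a class-$c$ edge $(u,v)$ with $u-r<x<v+r$. A labeled witness satisfies the following.
\begin{enumerate}
\item[(a)] $y\ge-D$.
\item[(b)] If $x$ lies in no zone, then $y\in[-\kappa,0]\cup[1,\infty)$, and $y=0$ if the witness is idle.
\item[(c)] If $x=u+r$ for a class-$c$ tail $u$, then the witness is not idle. If it is attached to the edge leaving $u$, then $y\ge1$.
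\end{enumerate}
There is also an expression $G_c$ with the same properties, except that \textup{(c)} concerns $x=v-r$ for a class-$c$ head $v$ and the edge entering $v$.
\end{lemma}

\begin{proof}
Write $d=d_c$ and $\delta=60\omega(d-r)$, so that $\delta<r/3$. Define
\begin{align*}
\varphi_1&=(d-r)\,\mathbf 1_{(r-\omega,\;r+\omega)}-\delta\,\mathbf 1_{(-r/6,\;r/6)},\\
\varphi_2&=(d-r)\,\mathbf 1_{(r+\omega,\;r+7\omega)}-\delta\,\mathbf 1_{(-r/2,\;r/2)}.
\end{align*}
Both functions have integral zero. For a class-$c$ tail $u$, translate the two intervals of $\varphi_i$ by $u$ and call their closures the \emph{needle} and the \emph{dip} of $u$, respectively. Let $\Gamma_i$ be the transpose, over $[-2N,2N]$, of $\clip(s,-2N,2N)+\Phi_{\ell_c,\varphi_i}(s)$. Define
\[
F_c=\frac{\Gamma_2-\Gamma_1}{\omega}\sh g,\qquad
g(y)=(d-r)\,\sigma(-y-\kappa)+\omega\bigl(\clip(y,-D,-\kappa)+\kappa\bigr).
\]

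A witness provides points $(t,s_i)\in\Gamma_i$ with $y=(s_2-s_1)/\omega$ and $x\in t+g(y)$. Note that $x=t$ whenever $y>-\kappa$. If $|t|\ge2N$, then $y=0$ and $|x|>N$, so we may ignore the rays. We use two facts.
\begin{itemize}
\item If $s_i$ is on a needle, then $0\le t-s_i\le d-r$. Moreover, $t-s_i=d-r$ unless $s_i$ is an end of the needle.
\item Otherwise $0\le s_i-t\le\delta$. This difference is $\delta$ in the interior of a dip and $0$ outside the dips.
\end{itemize}
Below, $v=u+d$.

\textbf{Case I: neither $s_i$ is on a needle.} Label the witness idle. If $s_1>t$, then $s_1$ is in a dip. Since $|s_2-s_1|\le\delta<r/3$, the point $s_2$ is then in the interior of the wider dip, so $s_2=t+\delta\ge s_1$. Hence $y\ge0$ in all cases. If $y>0$, then $s_2$ is in a dip and $x$ lies in a zone. Finally, $x=u+r$ would force $s_1=u+r$, which is on a needle.

\textbf{Case II: $s_1$ and $s_2$ are on needles of different tails $u<u'$, in either order.} Then $u'+r-\omega\le t\le v+7\omega$. So $u'<v$, and the two edges overlap.

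In the remaining cases, only needles of one tail $u$ occur, and we attach the witness to $(u,v)$. We have $u+r-\omega\le t\le v+7\omega$.

\textbf{Case III: only $s_1$ is on a needle.} Then $s_2\ge t\ge s_1$, so $y\ge0$ and $x=t$. We claim that $y\ge1$ if $t\ge u+r$. If $s_2>u+r+7\omega$, this is immediate. Otherwise $s_1\le t\le s_2<u+r+\omega$. Then $t-s_1<d-r$, which forces $s_1=u+r-\omega$, and again $y\ge1$.

\textbf{Case IV: both are on needles.} Then $y\ge0$ and $x=t>u+r$. If $x\le v-r$, both $s_i$ are ends of their needles, so $y\in\{0,2,6,8\}$.

\textbf{Case V: only $s_2$ is on a needle.} Then $t>u+r$ and $-D\le y\le0$. Moreover,
\[
t+\omega y=s_2-(s_1-t)\in u+r+[\omega-\delta,\,7\omega].
\]
If $y<-\kappa$, then $x=t+\omega y+d-r+\omega\kappa$ lies in $Z_v$. If $y=-\kappa$, then $x$ lies between $t$ and this same quantity. If $y>-\kappa$, then $x=t$. Thus $u+r<x<v+r$, and $y\in[-\kappa,0]$ unless $x\in Z_v$.

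This proves (a)--(c). For $G_c$, apply the construction to the reflected edges $(-v,-u)$, and then reflect the $x$-axis. The functions needed are again copies of patterns, and the proof is unchanged.
\end{proof}

A guard can be very negative inside a zone, so we want to add a large constant there. Since patterns have integral zero, the addition must be paid for elsewhere. Each edge pays at its head, where the next edge adds slightly more.

\begin{lemma}[Lifts]\label{lem:lift}
For each class $c$, there is an expression $\Lambda_c$ such that each witness, with root point $(x,y)$, is of one of two efficiently recognizable kinds.
\begin{enumerate}
\item[(a)] It is \emph{idle} and $y\ge0$. If $x\in Z_w$ for a class-$c$ tail $w$, then $y=A(w)$. If $x$ has distance more than $r$ from all tails, then $y=0$.
\item[(b)] It is \emph{attached} to a class-$c$ edge $(u,v)$ with $u+r<x<v+r$. Then $y\ge-\lambda A(u)$, and $y\in[-\kappa,0]$ unless $x\in Z_v$.
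\end{enumerate}
\end{lemma}

\begin{proof}
The function $\psi=\mathbf 1_{(-r,r)}-\lambda\mathbf 1_{(3r-r/\lambda,\;3r+r/\lambda)}$ has integral zero. Let
\[
\Lambda_c=\Bigl(\sum_{u:\,\ell_c(u)=0}A(u)\,\psi(x-u)\Bigr)\sh\bigl((d_c-3r)\,\sigma(-y-\kappa)\bigr).
\]
Write $u_j$ for bit $j$ of $u$. The form $2\ell_c+u_j-1$ vanishes exactly when $\ell_c=0$ and $u_j=1$. Hence the first operand is a positive combination of $\Phi_{\ell_c,\psi}$ and the patterns $\Phi_{2\ell_c+u_j-1,\psi}$. Simultaneous jumps of these patterns have the same direction, so no spikes arise.

Points with $y\ge0$ are not moved by the shear, and they satisfy (a). A point with $y<0$ starts at distance less than $r$ from $u+3r$, for some class-$c$ tail $u$. It moves right by at most $d_c-3r$, and by exactly this amount if $y<-\kappa$. This gives (b).
\end{proof}

\subsection{Assembling the Game}

\begin{proposition}\label{prop:decode}
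Let $E=\sum_{c=1}^q(F_c+G_c+\Lambda_c)$. Given a witness of $E$ whose root point $(x,y)$ satisfies~\eqref{eq:root} with $[a,b]=[w_0,N]$, one can find a solution of the line instance in polynomial time.
\end{proposition}

\begin{proof}
Apply Lemmas~\ref{lem:guard} and~\ref{lem:lift} to the $3q$ summands, stopping if an overlap appears. List the edges to which their witnesses are attached. If an endpoint $w$ has $|x-w|\le r$, add all edges incident to $w$ to the list. Test whether $w$ is a loose end and whether two listed edges overlap. Suppose, for a contradiction, that none of this gives a solution.

\textbf{Case I: no endpoint is within distance $r$ of $x$.} Every summand has its value in $[-\kappa,0]\cup[1,\infty)$. Hence $y\le0$ or $y\ge1-3q\kappa=0.7$. Since $x\ne w_0$, condition~\eqref{eq:root} forces $x=N$ and $y>\frac12$. But at $x=N$ all witnesses are idle, so $y=0$.

\textbf{Case II: $|x-w|\le r$ for an endpoint $w$.} Since $x<N$, it suffices to prove $y>\frac12$. The position $w$ has exactly one outgoing edge $e^+$, of class $c^+$. Unless $w=w_0$, it also has exactly one incoming edge $e^-=(u,w)$, of class $c^-\ne c^+$. Every listed edge contains $w$ in its closed interval. It does not contain $w$ in its interior, since it would then overlap $e^+$. So every listed edge is $e^+$ or $e^-$.

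First suppose that $x\in Z_w$. No lift can be attached to $e^+$. Thus $\Lambda_{c^+}$ is idle and contributes $A(w)$. The lift $\Lambda_{c^-}$ contributes at least $-\lambda A(u)$, and all other lifts are idle and nonnegative. Since $u+1\le w<N$,
\[
y\ge A(w)-\lambda A(u)-2qD\ge(4qD+2)\Bigl(1-\frac{u+1}{2N}\Bigr)-2qD\ge1.
\]
If $w=w_0$, the term $\lambda A(u)$ is absent and again $y\ge1$.

Otherwise $x=w\pm r$ lies in no zone, so every summand is at least $-\kappa$. If $x=w+r$, the witness of $F_{c^+}$ is not idle. It must be attached to $e^+$, so it contributes at least $1$. If $x=w-r$, then $w\ne w_0$, and $G_{c^-}$ likewise contributes at least $1$. In both cases $y\ge0.7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part 1 is contained in Proposition~\ref{prop:ramp}, and Part 3 follows from Part 2.

For Part 2, build the line instance of Lemma~\ref{lem:line} and the expression $E$ of Proposition~\ref{prop:decode}. Both have size $n^{O(1)}$. Replace each leaf of $E$ by a step expression within $2^{-p}$ of it, where $p=n^{O(1)}$ is fixed below. By Proposition~\ref{prop:ramp} and Lemma~\ref{lem:pattern}, this takes time $2^{O(\log^2n)}$. Apply Proposition~\ref{prop:game} with the interval $[w_0,N]$.

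An MSNE of the resulting LIG assigns a point to each node of $E$. These points satisfy the equations of a witness exactly, and the point of each leaf is within $2^{-p}$ of its relation. The root point satisfies one of three linear conditions, each of which implies~\eqref{eq:root}:
\[
(y=\tfrac12,\ w_0\le x\le N),\qquad(y\ge\tfrac12,\ x=N),\qquad(y\le\tfrac12,\ x=w_0).
\]

Each leaf of $E$ is a union of segments and rays with descriptions of length $n^{O(1)}$. For each leaf, select one that passes within $2^{-p}$ of the assigned point. For a pattern, we split long segments at the half-integers, so that this only requires evaluating $\ell$ at nearby positions.

Now form a linear program whose variables are the node points, one point on each selected segment or ray, and a number $\eta\ge0$. Impose the witness equations and the chosen root condition. Require each leaf point to be within $\eta$ of the point on its segment or ray, and minimize $\eta$. The size of this program is $n^{O(1)}$, independently of $p$. Its optimum is therefore either $0$ or at least $2^{-p_0}$, where $p_0=n^{O(1)}$ can be fixed in advance. Choose $p>p_0$. The optimum is at most $2^{-p}$, so it is $0$. An optimal solution is an exact witness of $E$, and Proposition~\ref{prop:decode} and Lemma~\ref{lem:line} turn it into a solution of the \textsc{UniqueEOPL} instance.
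\end{proof}

\section{Conclusion}

We showed that binary actions, additive influences, and a tree of maximum degree three together do not make exact MSNE easy to compute, unless UEOPL has quasi-polynomial-time algorithms. This contrasts with the efficient algorithms for pure-strategy equilibria and for approximate MSNE on the same games.

Two questions remain. First, our reduction is quasi-polynomial, and we do not know whether it can be made polynomial. The only super-polynomial step is the recursion for square waves in Proposition~\ref{prop:wave}. Second, the problem lies in PPAD, and our result does not determine whether it is PPAD-complete.

\end{document}
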